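\documentclass[preprintnumbers,amsmath,amssymb,preprint]{revtex4}

\begin{document}

\title{A sharp lower bound on the circumferential radii of circular orbits
around extremal Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Test particles can circle an extremal Kerr black hole of mass $M$ at radii
arbitrarily close to the horizon radius $r_{\text{H}}$. By applying the hoop
conjecture to the circumference of the orbit, Hod has argued that a particle
of mass $\mu$ must obey
$(r_{\text{circular}}-r_{\text{H}})/r_{\text{H}}>(8\mu/3\sqrt{3}M)^{1/2}$.
Defining the radius through the circumference, we derive stronger bounds from
the Einstein equations, without the conjecture. For a body of radius $b$ with
$\mu\ll b\ll M$ we find the optimal bound to first order in the mass ratio. It
exceeds the earlier one by the unbounded factor
$[1+(5/4\pi)\ln(0.191M/b)]^{1/2}$. For a thin co-rotating ring of dust we prove
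an exact inequality, valid for every mass ratio, which reproduces the same
logarithmic term. The bounds arise because the gravity of the orbiting matter
stretches its orbit. They do not signal the formation of a new horizon.
\end{abstract}
\maketitle

\section{Introduction}

The co-rotating circular geodesics of an extremal Kerr black hole of mass $M$
extend all the way down to the horizon radius $r_{\text{H}}=M$, and their
circumferences approach the equatorial circumference $4\pi M$ of the horizon
\cite{BPT,Jac,Noteunit}. It is natural to ask what remains of this property
when the orbiting matter has a non-zero rest mass $\mu$.

Hod \cite{Hod} addressed this question with Thorne's hoop conjecture
\cite{Thorne}. He required the circumference of the orbit to exceed $4\pi$
times the total energy, converted the circumference into a radius with the
Kerr metric, and obtained
\begin{equation}\label{hod}
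x_{\text{circular}}\equiv\frac{r_{\text{circular}}-r_{\text{H}}}{r_{\text{H}}}
>x_{\text{hoop}}\equiv\Big(\frac{8}{3\sqrt3}\,\frac{\mu}{M}\Big)^{1/2}.
\end{equation}
To our knowledge this bound has not been improved. It is limited to
$\mu\ll M$, and it depends on an unproved conjecture whose numerical
coefficient is sensitive to the definition of mass in rotating systems
\cite{Croft}. Its derivation also keeps the $O(\mu)$ correction to the energy
but omits the $O(\mu)$ correction to the metric.

Earlier work suggests that the omitted term matters. Ring perturbations of
black holes were computed in \cite{Will,Sano}. The self-gravity of a thin ring
shifts the frequency of its innermost stable orbit by a logarithmically large
amount \cite{HodRing}, and the circumference of an infinitely thin static ring
can diverge \cite{Sem}. Exact bounds on circumferences in terms of area and
angular momentum are known for the horizon itself \cite{RG}.

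In this paper we bound the circumference of the orbit directly from the field
equations. We first prove a non-perturbative inequality for rings of orbiting
dust. We then calculate, to first order in $\mu/M$, the circumference of the
near-horizon orbit of a single body. This calculation establishes
(\ref{hod}) without the hoop conjecture, replaces it by an optimal bound which
is larger by an unbounded factor, and shows that the leading coefficient of
the ring inequality cannot be increased.

\section{Circular orbits of self-gravitating matter around a
maximally-spinning black hole}

In the extremal Kerr spacetime, the equatorial circle of Boyer-Lindquist
radius $r=M(1+x)$ has circumference $C=2\pi R$, where \cite{BPT}
\begin{equation}\label{Rx}
R^2=r^2+M^2+\frac{2M^3}{r}=M^2\Big(4+3x^2-\frac{2x^3}{1+x}\Big).
\end{equation}
A co-rotating test particle on this circle has energy and angular momentum
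\begin{equation}\label{EL}
E=\frac{\mu}{\sqrt3}\,[1+O(x)],\qquad L=\frac{2\mu M}{\sqrt3}\,[1+O(x)].
\end{equation}

Once the matter gravitates, the radius of its orbit needs an invariant
definition. The quantity constrained by the hoop argument is the
circumference. We therefore define $x_{\text{circular}}\ge0$ by inserting the
true circumference of the orbit into (\ref{Rx}). With this definition,
(\ref{hod}) is the leading-order form of the inequality
$C>4\pi(M+\mu/\sqrt3)$ from which it was obtained.

Consider first a stationary, axisymmetric, reflection-symmetric and
asymptotically flat spacetime which contains one black hole, of Komar angular
momentum $J\equiv M^2>0$, and a flat equatorial ring of dust. If the horizon is
degenerate, its geometry is that of the extremal Kerr horizon of mass $M$
\cite{AP,CN,Notespin}. Since dust has no meridional stresses, the metric can
be written in the Weyl-Papapetrou form \cite{Bar}
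\begin{equation}\label{metric}
ds^2=-\frac{\rho^2}{X}dt^2+X(d\phi-\omega\,dt)^2+e^{2\lambda}(d\rho^2+dz^2).
\end{equation}
A circle of constant $t,\rho,z$ has circumference $2\pi\sqrt X$. We also use
polar coordinates, $\rho=\bar r\sin\theta$ and $z=\bar r\cos\theta$. In the
extremal Kerr spacetime $\bar r=r-M$.

The ring occupies the region $z=0$, $0<\rho_-\le\rho\le\rho_+$, and we measure
its width by \cite{Notew}
\begin{equation}\label{width}
w\equiv\ln(\rho_+/\rho_-).
\end{equation}
Its energy-momentum tensor is $T^{ab}=\sigma e^{-2\lambda}\delta(z)U^aU^b$ with
$\sigma\ge0$. It co-rotates with the hole, so that
$u\equiv U_\phi/\sqrt X\ge0$. Its rest mass $\mu>0$ and angular momentum $L$
are the integrals of
\begin{equation}\label{dmu}
d\mu=2\pi\sigma\sqrt{X(1+u^2)}\,d\rho,\qquad dL=\sqrt X\,u\,d\mu .
\end{equation}
We shall need two of the Einstein equations \cite{Bar},
\begin{align}
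\nabla^2\ln X+\frac{X^2}{\rho^2}|\nabla\omega|^2
&=-8\pi\sigma(1+2u^2)\,\delta(z),\label{E1}\\
\nabla\cdot\Big(\frac{X^2}{\rho^2}\nabla\omega\Big)
&=-16\pi\sigma\frac{X}{\rho}\,u\sqrt{1+u^2}\,\delta(z),\label{E2}
\end{align}
where $\nabla$ refers to flat space with cylindrical coordinates
$(\rho,\phi,z)$.

From now on we work in the half-space $z\ge0$. There (\ref{E2}) allows us to
define a twist potential $Y$ by $\partial_\rho Y=X^2\partial_z\omega/\rho$ and
$\partial_zY=-X^2\partial_\rho\omega/\rho$. For $z>0$,
\begin{equation}\label{ernst}
\nabla^2\ln X=-X^{-2}|\nabla Y|^2,\qquad \nabla\cdot(X^{-2}\nabla Y)=0 .
\end{equation}
Integrating (\ref{E1}) and (\ref{E2}) across the plane gives the boundary
conditions
\begin{equation}\label{bc}
-\partial_z\ln X=s(\rho)\ge0,\qquad Y=-4L(\rho)\le0\qquad\text{at }z=0^+.
\end{equation}
Here $L(\rho)$ is the angular momentum of the dust inside radius $\rho$, the
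additive constant in $Y$ has been fixed by setting $Y=0$ between the hole and
the ring, and
\begin{equation}\label{s}
s\,d\rho=\frac{2F(u)}{\sqrt X}\,d\mu,\qquad
F(u)\equiv\frac{1+2u^2}{\sqrt{1+u^2}} .
\end{equation}
The Komar integral over a reflection-symmetric surface equals
$[Y(\text{pole})-Y(\text{equator})]/4$. Hence
\begin{equation}\label{axis}
X=0,\qquad Y=4M^2\qquad\text{on the rotation axis.}
\end{equation}

We impose the usual regularity conditions. The sources are H\"older
continuous, and $X$ and $Y$ are $C^1$ up to the plane. They are continuous up
to the axis and the horizon, and $X$ vanishes only on the axis. At infinity
$X/\rho^2\to1$ and $Y-4M^2=O(\sin^4\theta)$. Throughout the exterior, $Y$ is
bounded and $X/\sin^2\theta$ has a positive lower bound \cite{Notereg}.

Equations (\ref{ernst}) describe a harmonic map into the hyperbolic plane with
metric $(dX^2+dY^2)/X^2$ \cite{Wein}. In the coordinates
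\begin{equation}\label{Vh}
V=\frac12\ln\frac{X^2+Y^2}{16M^4},\qquad \sinh h=\frac YX ,
\end{equation}
this metric is $dh^2+\cosh^2\!h\,dV^2$, and (\ref{ernst}) becomes
\begin{equation}\label{Vheq}
\nabla^2h=\sinh h\cosh h\,|\nabla V|^2,\qquad
\nabla\cdot(\cosh^2\!h\,\nabla V)=0 .
\end{equation}
The near-horizon limit of the extremal Kerr metric \cite{BH} has
$X=4M^2\sin^2\theta/(1+\cos^2\theta)$ and $Y=8M^2\cos\theta/(1+\cos^2\theta)$.
It is the solution
\begin{equation}\label{h0}
V=0,\qquad h=h_0\equiv2\ln\cot(\theta/2),
\end{equation}
for which $\nabla^2h_0=0$ and $|\nabla h_0|=2/\rho$.

\section{An exact lower bound on the radii of orbiting rings}

We now compare an arbitrary black-hole-ring solution with the near-horizon
solution (\ref{h0}). No quantity is assumed to be small. The method adapts the
use of subharmonic distance functions in black-hole uniqueness proofs
\cite{Wein}. We write $f_+=\max(f,0)$ and $dv=\rho\,d\rho\,dz$.

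The first step is an upper bound on $h$. By (\ref{Vheq}) the function $h_+$ is
subharmonic, and by (\ref{bc}) it vanishes on the plane. The regularity
conditions give $h_+\le\ln(\text{const}/\sin^2\theta)$, so $h_+-h_0$ is bounded
above. The function
\begin{equation}
B=h_0+\ln\frac{\bar r+z}{M}+\frac{M}{\bar r}
\end{equation}
is harmonic and positive, and it tends to $+\infty$ at $\rho=0$ and at
infinity. The maximum principle gives $h_+-h_0-\varepsilon B\le0$ for every
$\varepsilon>0$. Therefore
\begin{equation}\label{A}
A\equiv\cosh^2\!h_+\le\cosh^2\!h_0 .
\end{equation}

The second step is to show that the truncated function
\begin{equation}
W\equiv\frac12\ln\frac{X^2+Y_+^2}{16M^4}
\end{equation}
is non-negative. We have $A\nabla W=\nabla\ln X+Y_+X^{-2}\nabla Y$. This vector
field is continuous across $Y=0$. By (\ref{ernst}), its divergence is zero
where $Y>0$ and equals $-X^{-2}|\nabla Y|^2$ elsewhere. On the plane $Y_+=0$,
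so that $W=\ln(X/4M^2)$ and the $z$ component of the vector field is $-s$.
Integration by parts then gives
\begin{equation}\label{weak}
\int A\,\nabla W\cdot\nabla\varphi\,dv\ \ge\ \int_{z=0}s\,\varphi\,\rho\,d\rho
\end{equation}
for every Lipschitz function $\varphi\ge0$ with compact support in
$\{\rho>0,\ z\ge0\}$.

Let $f=(-W-\varepsilon)_+$ with $\varepsilon>0$. We have $W=0$ on the axis and
$\liminf W\ge0$ at infinity. The support of $f$ is thus bounded and avoids the
axis, although it might meet the horizon. It follows that $Af^2$ is bounded.
Let $\zeta(\rho)$ rise from $0$ to $1$, linearly in $\ln\rho$, on the interval
$a^2<\rho/M<a$. Choosing $\varphi=f\zeta^2$ in (\ref{weak}), we find
\begin{equation}
\int A|\nabla(f\zeta)|^2dv\le\int Af^2|\nabla\zeta|^2dv
\le\frac{\text{const}}{|\ln a|}.
\end{equation}
The limit $a\to0$ shows that $f$ is constant, and hence zero. Thus $W\ge0$.
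In particular, every equatorial circle has $C\ge4\pi M$, so
$x_{\text{circular}}$ is well defined.

The third step makes this positivity quantitative. Let $R$ be the maximum of
$\sqrt X$ on the ring, so that $2\pi R$ is the circumference of its longest
orbit. On the ring $W\le T\equiv2\ln(R/2M)$. Take
$\varphi=\chi^2/(W+\varepsilon)$ in (\ref{weak}), with $\chi$ Lipschitz and
supported as above, and use the Picone identity
\begin{equation}
\nabla W\cdot\nabla\frac{\chi^2}{W+\varepsilon}
=|\nabla\chi|^2-\Big|\nabla\chi-\frac{\chi\nabla W}{W+\varepsilon}\Big|^2 .
\end{equation}
Together with (\ref{A}), this gives in the limit $\varepsilon\to0$
\begin{equation}\label{chi}
\int_{z=0}s\chi^2\rho\,d\rho\le T\int\cosh^2\!h_0\,|\nabla\chi|^2dv .
\end{equation}
The unknown metric no longer appears in the volume integral. Put
$\chi=\psi/\cosh h_0$ and integrate by parts. Since
$\nabla^2\cosh h_0=(4/\rho^2)\cosh h_0$, and $\partial_z\cosh h_0=0$ on the
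plane, we obtain
\begin{equation}\label{psi}
\int_{z=0}s\psi^2\rho\,d\rho\le T\,{\cal E}[\psi],\qquad
{\cal E}[\psi]\equiv\int\Big(|\nabla\psi|^2+\frac{4\psi^2}{\rho^2}\Big)dv .
\end{equation}

We choose for $\psi$ the regular decaying solution of
\begin{equation}\label{neu}
\nabla^2\psi=\frac{4\psi}{\rho^2},\qquad -\partial_z\psi|_{z=0}=s .
\end{equation}
Equivalently, $\psi\cos2\phi$ is the Coulomb potential of the surface charge
$s\cos2\phi/2\pi$. It is $O(\rho^2)$ at the axis and $O(\bar r^{-3})$ at
infinity, so cutting it off in these two regions and passing to the limit
shows that it obeys (\ref{psi}). The azimuthal expansion of the Coulomb kernel
\cite{CT} gives
\begin{equation}\label{green}
\psi(\rho,0)=\frac1\pi\int\sqrt{\frac{\rho'}{\rho}}\;
Q\Big(\ln\frac{\rho}{\rho'}\Big)s(\rho')\,d\rho',\qquad
Q(\tau)\equiv Q_{3/2}(\cosh\tau),
\end{equation}
where $Q_{3/2}>0$ is a Legendre function of the second kind. For $\tau>0$ it
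satisfies \cite{DLMF}
\begin{equation}\label{Q}
(\sinh\tau\,Q')'=\frac{15}{4}\sinh\tau\,Q,\qquad
Q=\ln\frac8\tau-\frac83+O(\tau^2\ln\tau).
\end{equation}
Thus $\sinh\tau\,Q'$ increases from the value $-1$ at $\tau=0$. Hence
$Q'>-1/\tau$, and
\begin{equation}\label{Qlow}
Q(\tau)\ge\ln(8/|\tau|)-8/3\qquad\text{for all }\tau\ne0 .
\end{equation}

Define the moments $S_p=\int s\rho^p\,d\rho$. Green's identity gives
${\cal E}[\psi]=\int s\psi\rho\,d\rho$. The Cauchy-Schwarz inequality and
(\ref{psi}) then give ${\cal E}^2\le S_1T{\cal E}$, that is,
\begin{equation}\label{T1}
T\ge\frac{1}{\pi S_1}\iint\sqrt{\rho\rho'}\;Q\Big(\ln\frac{\rho}{\rho'}\Big)
s(\rho)s(\rho')\,d\rho\,d\rho' .
\end{equation}
An interval of length $w$ has logarithmic capacity $w/4$ \cite{Ran}. This means
that every probability measure $\nu$ on it obeys
$-\iint\ln|\tau-\tau'|\,d\nu(\tau)\,d\nu(\tau')\ge\ln(4/w)$. Taking
$\tau=\ln\rho$ and $d\nu=s\sqrt\rho\,d\rho/S_{1/2}$, we deduce from
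(\ref{Qlow}) and (\ref{T1}) that
\begin{equation}\label{T2}
T\ge\frac{S_{1/2}^2}{\pi S_1}\ln\frac{w_0}{w},\qquad
w_0\equiv32e^{-8/3}\simeq2.22 .
\end{equation}

Now integrate $(\sqrt\rho-\sqrt{\rho_-})(\sqrt{\rho_+}-\sqrt\rho)\ge0$ against
$s\,d\rho$ and apply the inequality of arithmetic and geometric means. The
result is
\begin{equation}
S_{1/2}^2\ge\frac{S_0S_1}{\cosh^2(w/4)}\ge S_0S_1\Big(1-\frac{w^2}{16}\Big).
\end{equation}
Because $(w^2/16)\ln(w_0/w)\le w_0^2/32e<0.06<\ln(w_0/2)$, it follows that
\begin{equation}\label{T3}
T\ge\frac{S_0}{\pi}\ln\frac2w\qquad\text{for }w<2 .
\end{equation}

It remains to express $S_0$ through the charges of the ring. Since $F'(0)=0$
and $F''=3(1+u^2)^{-5/2}$, the function $F$ is convex and increasing for
$u\ge0$. By (\ref{dmu}), the mass-weighted mean of $u$ is at least $L/\mu R$.
Jensen's inequality applied to (\ref{s}) therefore gives
$S_0\ge(2\mu/R)F(L/\mu R)$. We arrive at the exact inequality
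\begin{equation}\label{exact}
\ln\frac{R}{2M}\ \ge\ \frac{\mu}{\pi R}\,F\Big(\frac{L}{\mu R}\Big)\ln\frac2w ,
\end{equation}
which also holds for $w\ge2$ because $R\ge2M$. Equation (\ref{Rx}) implies
$\ln(R/2M)\le3x^2/8$, so the longest orbit of the ring obeys
\begin{equation}\label{exactx}
x_{\text{circular}}^2\ \ge\
\frac{8\mu}{3\pi R}\,F\Big(\frac{L}{\mu R}\Big)\ln\frac2w\ \ge\
\frac{8\mu}{3\pi R}\ln\frac2w\qquad(w\le2).
\end{equation}

To compare with (\ref{hod}), take a light ring near the horizon, with
$\mu/M\ll w$. Then $R\simeq2M$, and (\ref{EL}) gives
$F\simeq F(1/\sqrt3)=5/(2\sqrt3)$. To leading order, (\ref{exactx}) reads
\begin{equation}\label{light}
x_{\text{circular}}^2\ \ge\ x_{\text{hoop}}^2\cdot\frac{5}{4\pi}\ln\frac2w .
\end{equation}
This is stronger than (\ref{hod}) whenever $w<2e^{-4\pi/5}\simeq0.16$.

\section{The optimal lower bound for an orbiting particle}

We now turn to the system of \cite{Hod}: a single body on a co-rotating circular
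orbit at $\rho=\rho_0\ll M$, around a hole which is extremal and has $J=M^2$.
We take the body to be a non-spinning sphere of proper radius $b$, with
$\mu\ll b\ll M$. Its field is then weak up to its surface, and outside it we
may treat the body as a point mass. We work to first order in $\mu$ and to
leading order in $\rho/M$.

The perturbation $\delta g_{ab}$ is not axisymmetric. However, the change in
the length of a circle is $\oint\delta g_{\phi\phi}\,d\phi/(2\sqrt X)$, which
involves only the azimuthal average of $\delta g_{ab}$. By linearity, this
average is the stationary field of a ring with the same $\mu$, $L$ and
$\rho_0$. We may thus use the linearized equations of Sec.~II \cite{Notegauge}.
From (\ref{EL}) and (\ref{s}),
\begin{equation}
s=\frac54\,\frac{L}{M^2}\,\delta(\rho-\rho_0),\qquad
L(\rho)=L\,\Theta(\rho-\rho_0).
\end{equation}

In the near-horizon region the background is (\ref{h0}). Since $V$ is constant
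there, its perturbation $V_1$ decouples in (\ref{Vheq}), and
$\psi=V_1\cosh h_0$ obeys $\nabla^2\psi=4\psi/\rho^2$. On the plane,
$\psi=\delta\ln X$. The boundary condition follows from
$-\partial_zV=(X^2s-Y\partial_zY)/(X^2+Y^2)$ and the background values
$X=4M^2$ and $\partial_zY=8M^2/\rho$:
\begin{equation}\label{linbc}
-\partial_z\psi|_{z=0}=\frac{L}{M^2}
\Big[\frac54\,\delta(\rho-\rho_0)+\frac2\rho\,\Theta(\rho-\rho_0)\Big].
\end{equation}

The homogeneous solutions which are regular on the axis are
$\bar r^{\,l}P_l^2(\cos\theta)$ and $\bar r^{-l-1}P_l^2(\cos\theta)$ with
$l=2,4,\ldots$ The second family diverges at the horizon. The first contributes
at most $O(\mu\bar r^2/M^3)$, because the perturbation is of order $\mu/M$ at
$\bar r\sim M$. To our accuracy, $\psi$ is therefore the solution of
(\ref{linbc}) which stays bounded both for $\bar r\ll\rho_0$ and for
$\bar r\gg\rho_0$.

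A source $2/\rho$ on the whole plane produces the solution
$\tan^2(\theta/2)$, which equals $1$ on the plane. We subtract the contribution
of the region $\rho<\rho_0$ and add that of the delta function, using
(\ref{green}) for both. With $\tau=\ln(\rho/\rho_0)$, this gives
$\delta\ln X=(L/M^2)K(\tau)$, where
\begin{equation}\label{K}
K(\tau)=1+\frac{5}{4\pi}e^{-\tau/2}Q(\tau)
-\frac2\pi\int_\tau^\infty e^{-\tau'/2}Q(\tau')\,d\tau' .
\end{equation}
Adding the unperturbed value (\ref{Rx}), we obtain the circumference
\begin{equation}\label{C}
C=4\pi M\Big[1+\frac38\,\frac{\rho^2}{M^2}+\frac{\mu}{\sqrt3M}K(\tau)\Big].
\end{equation}
Each of the two small terms has relative corrections of order $\rho/M$. The
last term is absent from the analysis of \cite{Hod}.

For $\tau>0$ one has
$Q=(3\pi/8)e^{-5\tau/2}\,{}_2F_1(\frac12,\frac52;3;e^{-2\tau})$ \cite{DLMF}.
Term-by-term integration in (\ref{K}) yields
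\begin{equation}\label{series}
K(\tau)=1+\frac38\sum_{n=0}^\infty\frac{(\frac12)_n(\frac52)_n}{(3)_n\,n!}
\Big(\frac54-\frac{2}{2n+3}\Big)e^{-(2n+3)\tau},
\end{equation}
where $(a)_n$ is the rising factorial. Every term is positive. Hence $K>1$
everywhere outside the orbit, and $K$ decreases to $1$ as $\tau\to\infty$.

To find $K$ close to the orbit, note that $y=e^{-3\tau/2}$ obeys
$(\sinh\tau\,y')'-\frac{15}{4}\sinh\tau\,y=-\frac32e^{-\tau/2}$. Combining this
with (\ref{Q}), we get
\begin{equation}
\int_0^\infty e^{-\tau/2}Q\,d\tau
=-\frac23\Big[\sinh\tau\,(Qy'-yQ')\Big]_0^\infty=\frac23 .
\end{equation}
It follows that \cite{Notecheck}
\begin{equation}\label{Ksmall}
K(\tau)=1+\frac{5}{4\pi}\Big(\ln\frac{8}{|\tau|}-\frac{56}{15}\Big)
+O(\tau\ln|\tau|).
\end{equation}

Proper radial distance in the near-horizon equatorial plane is $M\,d\tau$. The
outermost point of the body therefore traces out the circle $\tau=b/M$, whose
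length we take as the circumference of the orbit. (By (\ref{Ksmall}), the
innermost point gives the same value to our accuracy.) Equations (\ref{Rx}) and
(\ref{C}) now give
\begin{equation}\label{xsq}
x_{\text{circular}}^2=\frac{\rho_0^2}{M^2}+x_{\text{hoop}}^2\,K(b/M),
\end{equation}
and we obtain the lower bound
\begin{equation}\label{xmin}
x_{\text{circular}}>x_{\text{min}}
=\Big(\frac{8}{3\sqrt3}\,\frac\mu M\Big)^{1/2}
\Big[1+\frac{5}{4\pi}\Big(\ln\frac{8M}{b}-\frac{56}{15}\Big)\Big]^{1/2}.
\end{equation}
The bound is optimal at this order, since by (\ref{xsq}) it is approached when
$\rho_0^2\ll\mu M$. For $b=10^{-4}M$ it gives
$x_{\text{min}}\simeq2.0\,x_{\text{hoop}}$. For bodies of fixed small
compactness $\mu/b$ it changes the scaling with the mass ratio:
\begin{equation}\label{scaling}
x_{\text{min}}\simeq
\Big(\frac{10}{3\sqrt3\,\pi}\,\frac\mu M\ln\frac M\mu\Big)^{1/2}
\qquad\text{as }\mu/M\to0 .
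\end{equation}

The same solution tests the exact inequality of Sec.~III. For a light ring,
$K$ in (\ref{C}) is replaced by its average over the mass distribution. If the
density profile has a fixed shape, $\mu/M\ll w\ll1$ and $\rho_+^2\ll\mu M$,
then (\ref{Ksmall}) gives
$x_{\text{circular}}^2/x_{\text{hoop}}^2=(5/4\pi)\ln(1/w)+O(1)$. These
first-order solutions saturate the logarithmic term of (\ref{exact}).

Finally, we compare (\ref{C}) with the total energy
$E_{\text{total}}=M+\mu/\sqrt3$. Every near-horizon equatorial circle which
encloses the body satisfies
\begin{equation}\label{nohoop}
C-4\pi E_{\text{total}}=\frac{3\pi\rho^2}{2M}
+\frac{4\pi\mu}{\sqrt3}\,[K(\tau)-1]>0 .
\end{equation}
The neglected terms of order $\mu\rho/M$ cannot change this sign as long as
$\rho_0\gg\mu$. This range extends far below the value
$\rho_0\sim\sqrt{\mu M}$ at which an engulfing horizon was expected in
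\cite{Hod}. Throughout it the hoop inequality holds automatically, and so
places no restriction on the background coordinate $\rho_0$. The bounds
(\ref{hod}) and (\ref{xmin}) should be read as bounds on the circumferential
radius of the orbit.

\section{Summary}

We have studied how small a circular orbit around an extremal Kerr black hole
can be when the gravity of the orbiting matter is included. The radius was
defined by the proper circumference, and the hoop conjecture was not assumed.

For a co-rotating dust ring we proved the inequality (\ref{exact}), which holds
for every regular solution of the full Einstein equations in the class of
Sec.~II, whatever the mass ratio. We have not constructed such solutions beyond
first order in $\mu/M$, and our statements of optimality refer to that order.

For a single body with $\mu\ll b\ll M$ we calculated the near-horizon
circumference to first order in $\mu/M$. The result implies the bound proposed
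in \cite{Hod} and sharpens it to [see Eqs.~(\ref{Rx}) and (\ref{xmin})]
\begin{equation}
r_{\text{circular}}>r_{\text{H}}\bigg\{1+
\Big(\frac{8}{3\sqrt3}\,\frac\mu M\Big)^{1/2}
\Big[1+\frac{5}{4\pi}\ln\frac{\beta M}{b}\Big]^{1/2}\bigg\},\qquad
\beta=8e^{-56/15}\simeq0.191 .
\end{equation}
At this order neither the coefficient of the logarithm nor the constant $\beta$
can be increased.

\begin{thebibliography}{99}

\bibitem{BPT} J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J.
{\bf 178}, 347 (1972).

\bibitem{Jac} T. Jacobson, Class. Quant. Grav. {\bf 28}, 187001 (2011)
[arXiv:1107.5081].

\bibitem{Noteunit} We set $G=c=1$.

\bibitem{Hod} S. Hod, {\it Lower bound on the radii of circular orbits in the
extremal Kerr black-hole spacetime}, Eur. Phys. J. C {\bf 78}, 725 (2018)
[arXiv:2502.12244].

\bibitem{Thorne} K. S. Thorne, in {\it Magic without Magic: John Archibald
Wheeler}, edited by J. Klauder (Freeman, San Francisco, 1972).

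\bibitem{Croft} R. Croft, G. Garc\'ia-Moreno and P. Pani, arXiv:2611.13266.

\bibitem{Will} C. M. Will, Astrophys. J. {\bf 191}, 521 (1974);
P. Kotla\v{r}\'ik, O. Semer\'ak and P. \v{C}\'i\v{z}ek, Phys. Rev. D {\bf 97},
084006 (2018) [arXiv:1804.02010].

\bibitem{Sano} Y. Sano and H. Tagoshi, arXiv:1412.8607.

\bibitem{HodRing} S. Hod, Eur. Phys. J. C {\bf 74}, 2840 (2014)
[arXiv:1404.1566].

\bibitem{Sem} O. Semer\'ak, Phys. Rev. D {\bf 94}, 104021 (2016)
[arXiv:1611.03299].

\bibitem{RG} M. Reiris and M. E. Gabach Clement, arXiv:1306.1019. That work
also compares a horizon with the extremal Kerr horizon by viewing both as
curves in the hyperbolic plane.

\bibitem{AP} M. Ansorg and H. Pfister, Class. Quant. Grav. {\bf 25}, 035009
(2008) [arXiv:0708.4196].

\bibitem{CN} P. T. Chru\'sciel and L. Nguyen, Ann. Henri Poincar\'e {\bf 11},
585 (2010) [arXiv:1002.1737].

\bibitem{Notespin} The proof in Sec.~III does not use degeneracy. Inequality
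(\ref{exact}) also holds for a non-extremal hole, with $M$ standing for
$\sqrt J$.

\bibitem{Bar} J. M. Bardeen, in {\it Black Holes}, edited by C. DeWitt and
B. S. DeWitt (Gordon and Breach, New York, 1973). For the potentials $X$ and
$Y$, see the lectures of B. Carter in the same volume.

\bibitem{Notew} This definition is invariant, because $-\rho^2$ is the
determinant of the scalar products of the two Killing fields. For a light ring
near an extremal horizon, $Mw$ is the proper radial width.

\bibitem{Notereg} A degenerate horizon lies at $\bar r=0$, with $\theta$ as a
regular polar angle on it, and $X/\sin^2\theta\to4M^2/(1+\cos^2\theta)$ there;
see Sec.~3 of \cite{CN}. Continuity at such a horizon refers to the coordinates
$(\bar r,\theta)$. A non-degenerate horizon is a segment of the line $\rho=0$.
By the rotation axis we mean the part of this line above the hole, including
the pole.

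\bibitem{Wein} G. Weinstein, Commun. Pure Appl. Math. {\bf 43}, 903 (1990).

\bibitem{BH} J. M. Bardeen and G. T. Horowitz, Phys. Rev. D {\bf 60}, 104030
(1999).

\bibitem{CT} H. S. Cohl and J. E. Tohline, Astrophys. J. {\bf 527}, 86 (1999).
The formula used is
$\int_0^{2\pi}\cos2\phi\,(\rho^2+\rho'^2-2\rho\rho'\cos\phi)^{-1/2}d\phi
=2(\rho\rho')^{-1/2}Q_{3/2}\big((\rho^2+\rho'^2)/2\rho\rho'\big)$.

\bibitem{DLMF} F. W. J. Olver {\it et al.} (eds.), {\it NIST Handbook of
Mathematical Functions} (Cambridge University Press, 2010), Chap.~14.

\bibitem{Ran} T. Ransford, {\it Potential Theory in the Complex Plane}
(Cambridge University Press, 1995), Chap.~5.

\bibitem{Notegauge} The choice of gauge does not affect the result at this
order. Since $dC/d\rho=O(\rho/M)$ in the background, a shift of $\rho$ by
$O(\mu)$ changes $C$ by only $O(\mu\rho/M)$.

\bibitem{Notecheck} Both limits of $K$ can be checked independently. For
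$K=1$, Eq.~(\ref{C}) is the near-horizon circumference of an extremal Kerr
metric of mass $M+\mu/\sqrt3$, which has the total energy and angular momentum
of the system. Close to the body one may use the flat-space field of a boosted
mass. Along a line parallel to the motion at distance $b$, with arc length
$\ell$, it has
$\delta g_{\ell\ell}=2\mu(1+2u^2)[b^2+(1+u^2)\ell^2]^{-1/2}$. Integrating
$\delta g_{\ell\ell}/2$ over $|\ell|\lesssim M$ gives
$\delta C\simeq2\mu F(u)\ln(M/b)$, which for $u=1/\sqrt3$ agrees with
(\ref{C}) and (\ref{Ksmall}).

\end{thebibliography}
\end{document}
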